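\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Alb}{Alb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Canonical cohomology via a Bochner formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

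Fix a compact connected K\"ahler manifold $X$ of dimension $d$, and write
\[
V = H^1(X,\OO_X), \qquad E = \textstyle\bigwedge^{\bullet} V, \qquad
\displaystyle Q_X = \bigoplus_{i=0}^d H^i(X,\omega_X).
\]
Cup product makes $Q_X$ into a graded $E$-module.\footnote{The gradings are
those of \cite{lps}: $V$ has degree $-1$, $H^i(X,\omega_X)$ has degree $-i$,
and $M(j)_\ell = M_{j+\ell}$. A module is \emph{$0$-regular} if it is generated
in degree $0$ and its minimal free resolution is linear.}
Its syzygies reflect the geometry of the Albanese map
$a \colon X \to A = \Alb(X)$, through the integer
\[
k \ = \ d - \dim a(X).
\]
Lazarsfeld and Popa \cite{lp} showed that $Q_X$ has regularity $k$. For
projective $X$, Lazarsfeld, Popa and Schnell \cite{lps} went on to split $Q_X$
into modules with linear resolutions.

This note gives a short proof of their theorem by classical Hodge theory.

\begin{theoremalpha}\label{main}
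There are $0$-regular $E$-modules $Q_X^0,\dots,Q_X^k$, canonically attached to
$X$ and with $Q_X^k \neq 0$, such that
\begin{equation}
Q_X \ = \ \bigoplus_{j=0}^k Q_X^j(j). \tag{$*$}
\end{equation}
In particular, the minimal free resolution of $Q_X$ splits into shifted linear
resolutions. When $X$ is projective,
$Q_X^j \cong \bigoplus_i H^i(A, R^j a_*\omega_X)$.
\end{theoremalpha}

\noindent
This contains Theorems A and 2.1 of \cite{lps}. There the summands are embedded
in $Q_X$ by means of a splitting of $\mathbf{R}a_*\omega_X$; here the embeddings
are given explicitly in terms of a K\"ahler class. Some such choice is
unavoidable (Example~\ref{example}).

The argument of \cite{lps} studies the Fourier--Mukai transform of $\OO_X$. It
rests on Koll\'ar's splitting theorem \cite{kollar}, Hacon's generic vanishing
theorem for the sheaves $R^ja_*\omega_X$ \cite{hacon}, and the linearity theorem
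of Green and Lazarsfeld \cite{gl2}, tied together by a degeneration criterion
for spectral sequences. The K\"ahler analogue of Hacon's theorem was later
proved with Hodge modules in \cite{pps}. We obtain both $(*)$ and the regularity
of the summands without any of these results. The standard complex computing
$\Tor^E(\CC,Q_X)$ consists of finite-dimensional Hermitian vector spaces, and
its Laplacian turns out to be a sum of squares. This forces the coefficients of
every harmonic cycle to be orthogonal to $V\cdot Q_X$, and the decomposition
then follows from Nakayama's lemma. Koll\'ar's theorem is needed only for the
last sentence of Theorem~\ref{main}, to match our summands with those of
\cite{lps}.

The ingredients have well-known models. Computing the homology of an algebraic
complex by a finite-dimensional Laplacian is the method of Kostant
\cite{kostant}, and our calculation imitates the Bochner--Kodaira--Nakano
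identity \cite{an}. The passage from cup products to pointwise products of
antiholomorphic forms comes from Green and Lazarsfeld \cite{gl1}. In a similar
spirit, Amini, Huh and Larson \cite{ahl} deduce a decomposition theorem for
modules over commutative algebras from the Hodge--Riemann relations.

Section 1 contains two lemmas, one algebraic and one Hodge-theoretic.
Theorem~\ref{main} is proved in \S2, and \S3 discusses the role of the K\"ahler
class.

\section{Preliminaries}

\noindent
{\bf The Cartan complex.}
Choose a basis $v_1,\dots,v_q$ of $V$. Let $S = \CC[x_1,\dots,x_q]$, let
$S^p\subseteq S$ be the space of homogeneous polynomials of degree $p$, and put
$\partial_r = \partial/\partial x_r$. The \emph{Cartan complex} $K(M)$ of a
finitely generated graded $E$-module $M$ is
\[
\cdots \lra S^2\otimes M \overset{D}{\lra} S^1\otimes M
\overset{D}{\lra} S^0 \otimes M \lra 0,
\qquad D = \sum_r \partial_r\otimes v_r .
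\]
Setting $v_r = dx_r$ identifies $K(E)$ with the de Rham complex of polynomial
forms on $\CC^q$. By the Poincar\'e lemma it is a resolution of $\CC$ by free
right $E$-modules. Since $K(M) = K(E)\otimes_E M$, we get
\[
H_p\bigl(K(M)\bigr) \ = \ \Tor_p^E(\CC,M),
\]
where $S^p\otimes M_{-j}$ has degree $-p-j$. Thus $H_0(K(M)) = M/VM$, and $M$ is
$0$-regular exactly when $H_p(K(M))$ is concentrated in degree $-p$ for
every $p$.

\begin{lemma}\label{splitting}
Write $M = G\oplus VM$, where $G = \bigoplus_j G_j$ and $G_j\subseteq M_{-j}$.
Suppose that every homology class of $K(M)$ is represented by a cycle in
$S\otimes G$. Then
\[
M \ = \ \bigoplus_j\, E G_j,
\]
and each module $(EG_j)(-j)$ is $0$-regular.
\end{lemma}

\begin{proof}
By Nakayama's lemma there is an exact sequence of graded modules
\[
0\lra N\lra E\otimes G\lra M\lra 0 .
\]
The map $E\otimes G\to M$ is bijective modulo $V$, so the connecting map
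$H_1(K(M))\to N/VN$ is surjective. It sends a cycle $\sum x_r\otimes g_r$, with
$g_r\in G$, to the class of $\sum v_r\otimes g_r$. By the hypothesis and
Nakayama's lemma, $N$ is therefore generated by $N\cap(V\otimes G)$. This is a
graded subspace, and its part of degree $-j-1$ lies in $V\otimes G_j$. Hence $N$
is the direct sum of its intersections with the modules $E\otimes G_j$, which
means that $M = \bigoplus EG_j$.

The projection $M\to EG_j$ is $E$-linear and carries $G$ to $G_j$. Applying it
to the representatives given by the hypothesis, we see that every class in
$H_p(K(EG_j))$ is represented in $S^p\otimes G_j$, and so has degree $-p-j$.
\end{proof}

\medskip
\noindent
{\bf A K\"ahler identity for cup products.}
Fix a K\"ahler form $\kappa$ on $X$; the Hodge theory that we use can be found
in \cite[Chapters 5 and 6]{voisin}. Identify $H^*(X,\CC)$ with the space
$\Har = \bigoplus \Har^{m,n}$ of harmonic forms, with its $L^2$ inner product,
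and let $\Pi$ be the orthogonal projection of smooth forms onto $\Har$. Then
\[
V = \Har^{0,1}, \qquad Q_X = \bigoplus_j \Har^{d,j},
\]
and the cup product of $\alpha,\beta\in\Har$ is $\Pi(\alpha\wedge\beta)$. The
adjoint $\Lambda$ of wedge product with $\kappa$ commutes with the Laplacian,
and hence with $\Pi$.

Let $e_r, f_r\colon\Har\to\Har$ be cup product with $v_r$ and $\bar v_r$
respectively, and let $e_r^*, f_r^*$ be their adjoints. We write
$\{b,c\} = bc+cb$.

\begin{lemma}\label{identity}
For all $r$ and $s$, one has $\{e_r,e_s^*\} = \{f_s,f_r^*\}$ on $\Har$.
\end{lemma}

\begin{proof}
Let $\eps(\alpha)$ denote wedge product with a $1$-form $\alpha$. For $v$ of
type $(0,1)$ there are the pointwise identities
\[
[\Lambda,\eps(v)] = \ii\eps(\bar v)^*, \qquad
[\Lambda,\eps(\bar v)] = -\ii\eps(v)^* .
\]
Indeed, in a unitary coframe with $\kappa = \ii\sum\xi_l\wedge\bar\xi_l$ we have
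$\Lambda = -\ii\sum\eps(\bar\xi_l)^*\eps(\xi_l)^*$, and both follow from
$\{\eps(\alpha),\eps(\beta)^*\} = \langle\alpha,\beta\rangle$. Now $e_r$ and
$e_r^*$ are the restrictions to $\Har$ of $\Pi\,\eps(v_r)$ and
$\Pi\,\eps(v_r)^*$, and similarly for $f_r$ and $f_r^*$. Since $\Lambda$
commutes with $\Pi$, we obtain
\[
[\Lambda,e_r] = \ii f_r^*, \qquad [\Lambda,f_s] = -\ii e_s^*
\]
on $\Har$. Cup products with classes of degree one anticommute, so
\[
0 \ = \ \bigl[\Lambda,\{e_r,f_s\}\bigr]
\ = \ \ii\{f_r^*,f_s\} - \ii\{e_r,e_s^*\}. \qedhere
\]
\end{proof}

\section{Splitting the canonical cohomology module}

The operators $e_r$ and $e_r^*$ preserve $Q_X$. Let
\[
G \ = \ \{\, \gamma\in Q_X \mid e_r^*\gamma = 0 \text{ for all } r \,\}
\]
be the orthogonal complement of $VQ_X$ in $Q_X$, and define
\[
G_j = G\cap\Har^{d,j}, \qquad Q_X^j = (EG_j)(-j).
\]

\begin{theorem}\label{decomposition}
One has $Q_X = \bigoplus_j Q_X^j(j)$, and every $Q_X^j$ is $0$-regular. The
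largest $j$ with $Q_X^j\neq0$ is $k$.
\end{theorem}

\begin{proof}
Give $S$ the Fischer inner product, for which the monomials are orthogonal and
$\|x^\mu\|^2 = \mu_1!\cdots\mu_q!$. The adjoint of $\partial_r$ is then
multiplication by $x_r$. On $S\otimes\Har$ consider the operators
\[
D = \sum_r\partial_r\otimes e_r, \qquad T = \sum_r\partial_r\otimes f_r^*,
\]
whose adjoints are $D^* = \sum x_s\otimes e_s^*$ and $T^* = \sum x_s\otimes f_s$.
Each $f_s$ vanishes on $Q_X$, because there are no forms of type $(d+1,j)$. So
Lemma~\ref{identity} gives $\{e_r,e_s^*\} = f_sf_r^*$ on $Q_X$. Using
$\partial_rx_s = \delta_{rs}+x_s\partial_r$, we find that on
$K(Q_X) = S\otimes Q_X$
\begin{align*}
DD^*+D^*D \ &= \ \sum_r 1\otimes e_re_r^*
   \ + \ \sum_{r,s}x_s\partial_r\otimes\{e_r,e_s^*\} \\
 &= \ \sum_r 1\otimes e_re_r^* \ + \ T^*T .
\end{align*}
In other words, every $u\in K(Q_X)$ satisfies the Bochner formula
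\begin{equation}\label{bochner}
\|Du\|^2+\|D^*u\|^2 \ = \ \sum_r\|(1\otimes e_r^*)u\|^2+\|Tu\|^2 .
\end{equation}
The terms of $K(Q_X)$ are finite-dimensional, so each homology class contains a
cycle $u$ orthogonal to the boundaries, that is, with $Du = D^*u = 0$. By
\eqref{bochner}, such a cycle lies in $S\otimes G$. Lemma~\ref{splitting} now
gives the decomposition and the regularity of the summands.

It remains to find the largest $j$ with $G_j\ne0$. Harmonic forms of type
$(0,n)$ are the conjugates of holomorphic forms, so their cup product is simply
their wedge product. Hence, under the perfect pairing $\int_X\gamma\wedge t$
between $\Har^{d,j}$ and $\Har^{0,d-j}$, the annihilator of
$VQ_X\cap\Har^{d,j}$ is
\begin{equation}\label{annihilator}
Z_j \ = \ \{\, t\in\Har^{0,d-j} \mid
   v\wedge t = 0 \text{ pointwise, for all } v\in V \,\}.
\end{equation}
In particular $\dim G_j = \dim Z_j$. The forms in $V$ are the pullbacks of the
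constant $(0,1)$-forms on $A$, so at a general point of $X$ they span a space of
dimension $d-k$. A nonzero $t\in Z_j$ is nonzero at a general point, where it
must be divisible by $d-k$ independent covectors; thus $j\le k$. On the other
hand, some product of $d-k$ forms in $V$ is nonzero, and it belongs to $Z_k$
because all products of $d-k+1$ such forms vanish.
\end{proof}

Let $F_j\subseteq Q_X$ be the submodule generated by the spaces
$H^i(X,\omega_X)$ with $i\le j$. The theorem shows that
$F_j = \bigoplus_{m\le j}EG_m$, and so
\begin{equation}\label{intrinsic}
Q_X^j(j) \ \cong \ F_j/F_{j-1}.
\end{equation}
This describes the modules $Q_X^j$ canonically, without reference to $\kappa$.
To relate them to higher direct images, consider the natural map
\[
\rho\colon Q_X\lra\bigoplus_j H^0(A,R^ja_*\omega_X)
\]
given by restricting a class to the preimages of open subsets of $A$.

\begin{lemma}\label{edge}
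The kernel of $\rho$ is $VQ_X$.
\end{lemma}

\begin{proof}
Classes in $V = H^1(A,\OO_A)$ vanish locally on $A$, so $\rho(VQ_X) = 0$.
Conversely, let $\gamma\in\Har^{d,j}$ satisfy $\rho(\gamma) = 0$. There is a
finite open cover $\{U_\nu\}$ of $A$ with $\gamma = \dbar\beta_\nu$ on
$a^{-1}(U_\nu)$. If $\{\chi_\nu\}$ is the pullback of a smooth partition of
unity subordinate to this cover, then
\[
\gamma \ = \ \dbar\Bigl(\sum_\nu\chi_\nu\beta_\nu\Bigr)
   - \sum_\nu\dbar\chi_\nu\wedge\beta_\nu .
\]
Each $\dbar\chi_\nu$ is pulled back from $A$, and is therefore a combination of
$v_1,\dots,v_q$ with smooth coefficients. For $t\in Z_j$ we thus have
$\dbar\chi_\nu\wedge t = 0$, and Stokes' theorem gives
$\int_X\gamma\wedge t = 0$. By \eqref{annihilator}, $\gamma$ lies in $VQ_X$.
\end{proof}

The following corollary completes the proof of Theorem~\ref{main}.

\begin{corollary}\label{images}
If $X$ is projective, then $Q_X^j$ is isomorphic to the $E$-module
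$N^j = \bigoplus_i H^i(A,R^ja_*\omega_X)$, where $H^i$ is placed in degree $-i$.
In particular, $N^j$ is $0$-regular.
\end{corollary}

\begin{proof}
Koll\'ar's theorem \cite[Theorem 3.1]{kollar} states that, for a morphism $a$ of
complex projective varieties with smooth source $X$, there is an isomorphism
$\mathbf{R}a_*\omega_X\cong\bigoplus_jR^ja_*\omega_X[-j]$ in the derived
category. The action of $V = H^1(A,\OO_A)$ on hypercohomology is functorial, so
we get an isomorphism of $E$-modules $Q_X\cong\bigoplus_jN^j(j)$. It identifies
$\ker\rho$ with the sum of the spaces $H^i(A,R^ja_*\omega_X)$ with $i>0$. By
Lemma~\ref{edge}, all elements of negative degree in $N^j$ lie in $VN^j$, so
$N^j$ is generated in degree $0$. Consequently $F_j$ corresponds to
$\bigoplus_{m\le j}N^m(m)$, and we conclude by \eqref{intrinsic}.
\end{proof}

\begin{remark}
Lemma~\ref{edge} is the first case of a theorem of Pareschi, Popa and Schnell
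\cite[Theorem C]{pps}, according to which the Leray filtration on $Q_X$ is the
filtration by the submodules $V^pQ_X$. They derive that theorem from the results
of \cite{lps}; the argument above runs in the opposite direction.
\end{remark}

\section{Dependence on the K\"ahler class}

The generators $G_j$ can be written down explicitly. By the hard Lefschetz
theorem, every element of $\Har^{d,j}$ has the form $\kappa^j\wedge s$ for a
unique holomorphic $(d-j)$-form $s$. Since $s$ is primitive, the Hodge star of
$\kappa^j\wedge s$ is a multiple of $s$, and
$\langle\gamma,\kappa^j\wedge s\rangle = c\int_X\gamma\wedge\bar s$ for a nonzero
constant $c$ depending only on $d$ and $j$. So \eqref{annihilator} gives
\[
G_j \ = \ [\kappa]^j\cdot\bigl\{\, s\in H^0(X,\Omega_X^{d-j}) \bigm|
   \eta\wedge s = 0 \text{ for all } \eta\in H^0(X,\Omega_X^1) \,\bigr\}.
\]
Representatives of this shape also occur in Takegoshi's harmonic theory for
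higher direct images \cite{takegoshi}. The formula shows that the decomposition
$(*)$ depends only on the class of $\kappa$, and hence is preserved by every
automorphism of $X$ fixing that class. In general no decomposition is preserved
by all automorphisms, so the word ``canonical'' cannot be given a stronger
meaning.

\begin{example}\label{example}
Let $h$ be a quartic polynomial with distinct nonzero roots, and consider the
smooth projective curves
\[
C\colon\ y^2 = h(x^2), \qquad B\colon\ y^2 = h(x),
\]
of genus $3$ and $1$. Take a point with $y=0$ as the origin of $B$. The
involution $\sigma(x,y) = (-x,-y)$ of $C$ has no fixed points, and the map
$\phi\colon C\to B$, $\phi(x,y) = (x^2,y)$, satisfies $\phi\circ\sigma = -\phi$.
Hence
\[
X \ = \ (C\times B\times B)\big/\bigl\langle(\sigma,-1,-1)\bigr\rangle
\]
is a smooth projective threefold, and
$(c,b_1,b_2)\mapsto(c,b_1+\phi(c),b_2)$ induces an automorphism $g$ of $X$.

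Let $dz$ be a nonzero holomorphic $1$-form on $B$. Then $\theta = \phi^*dz$ spans
the anti-invariant holomorphic $1$-forms on $C$. The holomorphic $1$-forms on $X$
are the invariant ones on $C$, and $H^0(X,\Omega_X^2)$ has the basis
\[
dz_1\wedge dz_2, \qquad \theta\wedge dz_1, \qquad \theta\wedge dz_2 .
\]
The last two forms span $\overline{Z_1}$ and are fixed by $g$, while
$g^*(dz_1\wedge dz_2) = dz_1\wedge dz_2+\theta\wedge dz_2$. Thus $Z_1$ has no
$g$-stable complement in $H^2(X,\OO_X)$. Dually, $V\cdot H^0(X,\omega_X)$ has no
$g$-stable complement in $H^1(X,\omega_X)$. But in any decomposition of the form
$(*)$, the part of $Q_X^1(1)$ of degree $-1$ is a complement to this subspace.
So no such decomposition is preserved by $g$.
\end{example}

\end{document}
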